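\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\expandafter\def\csname theintro-theorem\endcsname{\Alph{intro-theorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
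\newcommand{\HK}{\mathrm{HK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The $p$-adic Weight-Monodromy Conjecture and Interior Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weight-monodromy conjecture for the Hyodo--Kato cohomology of smooth zero loci, of the expected dimension, of globally generated tautological bundles on flag varieties and other reductive quotients. We also prove it for the new part of the cohomology of any cover of smooth projective varieties that is totally ramified over an ample divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over a finite extension $K$ of $\Q_p$. Its Hyodo--Kato cohomology groups
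$$H^i_{\HK}(X) \simeq D_{\rm pst}\big(H^i_{\et}(X_{\Kbar},\Q_p)\big)$$
are graded by the weights of Frobenius, and carry a nilpotent monodromy operator $N$, which lowers weights by two and measures the failure of the Galois representation to be potentially crystalline. The \emph{$p$-adic weight-monodromy conjecture}, going back to Jannsen \cite{Ja} and Mokrane \cite{Mo}, predicts that for all $r\ge 0$ the operator $N^r$ maps the part of weight $i+r$ isomorphically onto the part of weight $i-r$. It is the counterpart at $\ell=p$ of a conjecture of Deligne \cite{De}.

The conjecture is known for varieties with good reduction \cite{KM}, in dimension at most two \cite{Mo}, for abelian varieties \cite{CI}, and for varieties uniformized by Drinfeld spaces \cite{dS}, \cite{It}. The result closest to ours is due to Binda, Kato and Vezzani \cite{BKV}. They proved it for smooth complete intersections in smooth projective toric varieties, by a motivic version of the tilting argument that Scholze \cite{Sch} used for $\ell\ne p$. That argument relies on the lift of Frobenius to a toric variety.

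In this paper we prove the conjecture for two large classes of varieties whose ambient spaces need not have such a lift. We do not prove it in general; the obstacle is explained in Remark \ref{rmk:obstacle}. Here are some concrete cases, which to our knowledge were open.

\begin{intro-theorem}\label{thm:examples}
The $p$-adic weight-monodromy conjecture holds for:

\noindent (i) every smooth complete intersection in a product of Grassmannians, or more generally of flag varieties of type $A$ or $C$;

\noindent (ii) the Fano scheme of $k$-planes on a complete intersection in projective space, whenever it is smooth of the expected dimension;

\noindent (iii) every cyclic cover, totally branched along a smooth ample divisor, of a smooth projective variety $Y$ which satisfies the conjecture. For instance, $Y$ can be any product of curves, surfaces, abelian varieties and varieties with good reduction.
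\end{intro-theorem}

There are no assumptions on $p$, on the dimension, or on the reduction of the complete intersection or the branch divisor.

\medskip
\noindent{\bf Overview.}
The proofs are organized around the \emph{interior cohomology} $H^i_!(W)$ of a smooth, usually non-proper, variety $W$. This is the image of compactly supported cohomology in ordinary cohomology.

\noindent (1) By duality, it is enough to show that the maps $N^r$ in the conjecture are surjective. We call this property \emph{semipurity}. Unlike the conjecture itself, it passes to quotients.

\noindent (2) Suppose that $W$ is open in a toric complete intersection, which can be arbitrarily singular away from $W$. A $p$-adically small perturbation of the equations gives a smooth complete intersection, whose cohomology maps to that of $W$. By following the class of the diagonal, we show that the image contains $H^i_!(W)$. This image is semipure by \cite{BKV}.

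\noindent (3) A bundle with fiber $G/T$, where $T$ is a maximal torus of a reductive group $G$, retains the interior cohomology of its base, because $G/T$ has nonzero Euler characteristic.

\noindent (4) Zero loci in reductive quotients, as well as all smooth affine varieties, carry a $G/T$-bundle to which (2) applies.

\medskip
\noindent{\bf Reductive quotients.}
Let $V$ be a representation of a connected reductive group $G$, and let $V^s\subseteq V$ be the stable locus for a character of $G$. We call $Y=V^s/G$ a \emph{free linear quotient} if $G$ acts freely on $V^s$ and $V\smallsetminus V^s$ has codimension at least two. The vector bundles on $Y$ associated to representations of $G$ are called \emph{tautological}.

\begin{intro-theorem}\label{thm:quotients}
Let $\cE$ be a globally generated tautological bundle on a free linear quotient $Y$. Let $X$ be a connected component of the zero scheme of a section of $\cE$, and assume that $X$ is smooth, projective, and of codimension equal to the rank of $\cE$. Then the $p$-adic weight-monodromy conjecture holds for $X$.
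\end{intro-theorem}

\medskip
\noindent{\bf Ramified covers.}
In the second main result the base $Y$ is arbitrary, and the conjecture need not be known for it. We say that a piece of $H^i_{\HK}(X)$ is \emph{pure of weight $i$} if it satisfies the conclusion of the conjecture.

\begin{intro-theorem}\label{thm:covers}
(i) Let $f\colon X\to Y$ be a finite surjective morphism of smooth projective varieties. Assume that there is a closed subset $D\subset Y$ with affine complement, for instance an ample divisor, such that every geometric point of $D$ has exactly one preimage. Then
$$H^i_{\HK}(X)/f^*H^i_{\HK}(Y)$$
is pure of weight $i$ for all $i$. In particular, the conjecture holds for $X$ if and only if it holds for $Y$.

\noindent (ii) Let a finite group $\Gamma$ act on a smooth projective variety $X$, and let $e\in\Q[\Gamma]$ be a central idempotent. Assume that there is a $\Gamma$-stable affine open subset $S\subset X$ such that $e\cdot\Q[\Gamma/\Gamma_x]=0$ for the stabilizer $\Gamma_x$ of every geometric point $x\notin S$. Then $e\cdot H^i_{\HK}(X)$ is pure of weight $i$ for all $i$.
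\end{intro-theorem}

\medskip
\noindent{\bf Interior cohomology.}
Both theorems follow from a single statement. The notation $\langle a\rangle$ stands for a geometric version of the Tate twist $(-a)$, defined in \S\ref{scn:HK}.

\begin{intro-theorem}\label{thm:interior}
Let $S$ be either a smooth affine variety, or a variety $X$ as in Theorem \ref{thm:quotients}. There is an integer $a\ge0$ such that, for every $i$, the module $H^i_{\HK}(S)\langle a\rangle$ has a submodule which is semipure of weight $i+2a$, and whose de Rham realization contains $H^i_!(S)$.
\end{intro-theorem}

\medskip
\noindent{\bf Earlier ideas.}
The deep inputs are the theorem of \cite{BKV} and the Hyodo--Kato cohomology of analytic spaces of Colmez and Nizio{\l} \cite{CN1}, \cite{CN2}. Comparing a quotient by $G$ with a quotient by $T$ is the abelianization method of Ellingsrud--Str{\o}mme \cite{ES} and Martin \cite{Ma}. Presenting an affine variety as a complete intersection by stabilizing its normal bundle is classical; see for instance \cite{MK}. The tubular neighborhoods in \S\ref{scn:tubes} go back to Kiehl \cite{Ki}. For $\ell\ne p$, Hansen and Zavyalov \cite{HZ} showed that tilting also gives information on the monodromy of non-proper spaces, in their work on nearby cycles.

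\section{Preliminaries}

Varieties are quasi-projective over $K$ and geometrically connected. The conjecture is insensitive to finite extensions of $K$, which we make freely; in particular, all tori and reductive groups are split. We fix an embedding $\Kbar\subset\C$, and use it to check statements about algebraic de Rham cohomology in singular cohomology.

\subsection{Pure and semipure modules}\label{scn:modules}
Let $q=p^f$ be the order of the residue field of $K$. By a \emph{module} we mean a finite-dimensional $\Q_p^{\rm nr}$-vector space $M$, with a linear automorphism $\Phi$ and a nilpotent endomorphism $N$ satisfying $N\Phi=q\Phi N$. A $(\varphi,N,G_K)$-module gives a module by setting $\Phi=\sigma\varphi^f$, where $\sigma$ is a fixed lift of geometric Frobenius. The twist $M(-a)$ is obtained by multiplying $\Phi$ by $q^a$.

We write $M_j$ for the sum of the generalized eigenspaces of $\Phi$ whose eigenvalues are $q$-Weil numbers of weight $j$. The functor $M\mapsto M_j$ is exact, and $N(M_j)\subseteq M_{j-2}$.

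\begin{definition}
A module $M$ is \emph{pure} (resp.\ \emph{semipure}) of weight $i$ if $M=\bigoplus_j M_j$ and
$$N^r\colon M_{i+r}\longrightarrow M_{i-r}$$
is bijective (resp.\ surjective) for all $r\ge0$. It is \emph{balanced} of weight $i$ if $\dim M_{i+r}=\dim M_{i-r}$ for all $r$.
\end{definition}

\begin{lemma}\label{lem:linear}
(i) A quotient of a semipure module is semipure, and a direct summand of a pure module is pure.

\noindent (ii) A module which is semipure and balanced of weight $i$ is pure of weight $i$.

\noindent (iii) For $X$ smooth and projective, $H^i_{\HK}(X)$ is balanced of weight $i$. So are the modules in both parts of Theorem \ref{thm:covers}.
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate. By Poincar\'e duality and hard Lefschetz, an ample class gives a perfect pairing on $H^i_{\et}(X_{\Kbar},\Q_p)$ with values in $\Q_p(-i)$. Hence $H^i_{\HK}(X)$ is balanced. In Theorem \ref{thm:covers}(i) the map $f^*$ is split injective, so its cokernel is balanced too. In Theorem \ref{thm:covers}(ii) we take the ample class to be $\Gamma$-invariant. Central idempotents of $\Q[\Gamma]$ are fixed by $\gamma\mapsto\gamma^{-1}$, so the pairing remains perfect on the image of $e$.
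\end{proof}

\subsection{Hyodo--Kato cohomology of smooth varieties}\label{scn:HK}
We work with dagger spaces \cite{GK1}, always separated, and with their overconvergent de Rham cohomology. We write $W^\dagger$ for the dagger space of a variety $W$, and $\DD_\epsilon$ for the closed disc of radius $\epsilon\in|K^\times|$.

\begin{theorem}[\cite{Ki}, \cite{GK1}, \cite{GK2}]\label{thm:dR}
(i) If $U$ is a smooth quasi-compact dagger space over $K$, then $H^i_{\dR}(U)$ is finite-dimensional, and $H^i_{\dR}(U)\simeq H^i_{\dR}(U\times\DD_\epsilon)$.

\noindent (ii) If $W$ is a smooth variety, then $H^i_{\dR}(W)\simeq H^i_{\dR}(W^\dagger)$.
\end{theorem}

\begin{theorem}[\cite{CN1}, \cite{CN2}]\label{thm:CN}
There are contravariant functors $U\mapsto H^i_{\HK}(U)$, from smooth quasi-compact dagger spaces over $K$ to finite-dimensional $(\varphi,N,G_K)$-modules over $\Q_p^{\rm nr}$, together with natural isomorphisms
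$$H^i_{\HK}(U)\otimes_{\Q_p^{\rm nr}}\C_p\simeq H^i_{\dR}(U)\otimes_K\C_p.$$
For $X$ smooth and projective, $H^i_{\HK}(X^\dagger)$ is naturally isomorphic to $D_{\rm pst}(H^i_{\et}(X_{\Kbar},\Q_p))$.
\end{theorem}

Our $H^i_{\HK}(U)$ is the geometric Hyodo--Kato cohomology, that is, the cohomology of $U_{\C_p}$. We refer to extension of scalars to $\C_p$ as \emph{de Rham realization}. This is a faithful exact functor, so injectivity and surjectivity can be tested on it. Nothing else about Hyodo--Kato cohomology of non-proper spaces will be used. In particular, cup products and cycle classes on such spaces will appear only on the de Rham side.

Let $W$ be a smooth separated $K$-scheme of finite type. An \emph{atlas} on $W$ is a finite affine open cover $\{W_\lambda\}$, together with a finite set of generators of each $K$-algebra $\cO(W_\lambda)$. For $R\in|K^\times|$, let $W_\lambda(R)\subset W^\dagger$ be the dagger affinoid on which all the chosen generators have absolute value at most $R$, and set
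$$W(R)=\bigcup_\lambda W_\lambda(R).$$
The $W(R)$ form an increasing admissible cover of $W^\dagger$, cofinal among quasi-compact open subsets. Thus $H^i_{\HK}(W):=\varprojlim_R H^i_{\HK}(W(R))$ is independent of the atlas, and functorial in $W$.

\begin{lemma}\label{lem:retraction}
Let $W$ be a smooth variety. Then $H^i_{\HK}(W)$ is a module with de Rham realization $H^i_{\dR}(W)\otimes_K\C_p$. For all large $R_0$, and all $R$ sufficiently large with respect to $R_0$, the following hold in both theories:

\noindent (i) the restriction $H^i(W)\to H^i(W(R_0))$ is injective;

\noindent (ii) there is a unique morphism $\rho\colon H^i(W(R))\to H^i(W)$ such that $x$ and $\rho(x)$ have the same restriction to $W(R_0)$ for all $x$.
\end{lemma}

\begin{proof}
The spaces $H^i_{\dR}(W(R))$ are finite-dimensional, so they satisfy the Mittag-Leffler condition. By Theorem \ref{thm:dR}(ii), their limit is therefore the finite-dimensional space $H^i_{\dR}(W)$. This gives (i). For $R\gg R_0$, the image of $H^i_{\dR}(W(R))$ in $H^i_{\dR}(W(R_0))$ equals the image of the limit, which gives (ii). In other words, the transition maps between the stable images are eventually isomorphisms. By Theorem \ref{thm:CN} the same is true in Hyodo--Kato cohomology, and all the assertions follow.
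\end{proof}

Finally, for $0\le a\le m$ we define
$$H^i_{\HK}(W)\langle a\rangle\subseteq H^{i+2a}_{\HK}(W\times\PP^m)$$
to be the eigenspace with eigenvalue $2^a$ for the endomorphism of $\PP^m$ that squares the coordinates. Its de Rham realization is $H^i_{\dR}(W)\cdot h^a\otimes\C_p$, where $h$ is the hyperplane class, and we identify this with $H^i_{\dR}(W)\otimes\C_p$. This module is functorial in $W$, and independent of $m$ via linear embeddings. If $W$ is projective, the K\"unneth formula in \'etale cohomology identifies it naturally with $H^i_{\HK}(W)(-a)$.

\subsection{Interior cohomology}\label{scn:interior}
Let $W$ be a smooth variety of dimension $n$. We define $H^i_!(W)\subseteq H^i_{\dR}(W)$ as the image of the map
$$H^{2n-i}_{\dR}(W)^\vee\longrightarrow H^i_{\dR}(W)$$
given by contraction with the class of the diagonal $[\Delta_W]\in H^{2n}_{\dR}(W\times W)$. Over $\C$, Poincar\'e duality identifies this map, up to a nonzero scalar, with $H^i_c(W)\to H^i(W)$. So this is the usual interior cohomology.

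We will use the following direct consequence of the definition: if $[\Delta_W]=\sum_k x_k\boxtimes y_k$, then $H^\bullet_!(W)$ lies in the span of the $x_k$.

\subsection{Tubular neighborhoods of a fiber}\label{scn:tubes}
Let $t\colon\cW\to\A^1$ be a smooth separated morphism of finite type, and fix an atlas on $\cW$. For an open subset $U\subseteq\cW^\dagger$ we write $U_b$ for the fiber $\{t=b\}$, and $U_{\le\epsilon}$ for $\{|t|\le\epsilon\}$.

\begin{lemma}\label{lem:tube}
Fix $R$. For all small enough $\epsilon$, and all $b\in K$ with $|b|\le\epsilon$, the restriction maps
$$H^i\big(\cW(R)_{\le\epsilon}\big)\longrightarrow H^i\big(\cW(R)_b\big)$$
are isomorphisms, in both de Rham and Hyodo--Kato cohomology.
\end{lemma}

\begin{proof}
It suffices to treat de Rham cohomology. Since $\cW$ is separated, an intersection of charts is affine, and its coordinate ring is generated by the union of their generators. By the Mayer--Vietoris spectral sequence we may thus assume that the atlas has a single chart, with generators $g_1,\dots,g_m$.

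As $\cW$ is now affine and $t$ is smooth, there is a derivation $\partial$ of $\cO(\cW)$ with $\partial t=1$. Choose $R'>R$. Lifting $\partial$ to the polynomial ring on the $g_j$, we see that it extends to a bounded derivation of the Banach algebra of the rigid affinoid $\cW(R')$. For small $\delta$, the series $\exp(u\partial)$ therefore converges on $|u|\le\delta$. It defines an action $(u,w)\mapsto u\cdot w$ of the additive group $\DD_\delta$ on this affinoid, with $t(u\cdot w)=t(w)+u$.

After shrinking $\delta$ we have $|g_j(u\cdot w)-g_j(w)|\le R$ for all $j$, so the action preserves $\cW(R'')$ whenever $R\le R''\le R'$. For all such $R''$ and all $\epsilon''\le\delta$ we obtain compatible isomorphisms of rigid spaces
$$\DD_{\epsilon''}\times\cW(R'')_0\xrightarrow{\ \sim\ }\cW(R'')_{\le\epsilon''},\qquad (u,w)\longmapsto u\cdot w,$$
with inverse $w\mapsto\big(t(w),(-t(w))\cdot w\big)$. Take $\epsilon<\delta$, and let $R''$ and $\epsilon''$ decrease to $R$ and $\epsilon$ in $|\Kbar^\times|$. This gives an isomorphism of dagger spaces $\DD_\epsilon\times\cW(R)_0\simeq\cW(R)_{\le\epsilon}$ over $\DD_\epsilon$. Now apply Theorem \ref{thm:dR}(i).
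\end{proof}

\section{General results on interior cohomology}

\subsection{Open subsets of toric complete intersections}\label{scn:toric}
We need only the hypersurface case of the theorem of Binda, Kato and Vezzani.

\begin{theorem}[\cite{BKV}]\label{thm:BKV}
If $H$ is a smooth, geometrically connected hypersurface in a smooth projective toric variety over $K$, then $H^i_{\HK}(H)$ is pure of weight $i$ for all $i$.
\end{theorem}

The complete intersections we meet may be disconnected, so we recall how the Cayley trick covers them.

\begin{corollary}\label{cor:BKV}
Let $s_1,\dots,s_c$ be sections of line bundles $L_1,\dots,L_c$ on a smooth projective toric variety $P$. If their common zero scheme $X$ is smooth of pure codimension $c$, then $H^i_{\HK}(X)$ is pure of weight $i$.
\end{corollary}

\begin{proof}
Replacing $P$ by $P\times(\PP^1)^2$, we may assume $c\ge2$. The section $(s_j)$ defines a divisor $H\in|\cO(1)|$ on the toric variety $\PP(\bigoplus L_j)$. It is smooth by the Jacobian criterion. It is geometrically connected, since the fibers of $H\to P$ are projective spaces.

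The preimage $\Pi\subset H$ of $X$ is a $\PP^{c-1}$-bundle $\pi\colon\Pi\to X$. The normal bundle of the inclusion $\iota\colon\Pi\to H$ restricts to $\Omega^1(1)$ on each fiber, so $\pi_*\iota^*\iota_*\pi^*=(-1)^{c-1}$ on \'etale cohomology. Thus $H^i_{\HK}(X)(1-c)$ is a direct summand of $H^{i+2c-2}_{\HK}(H)$.
\end{proof}

\begin{definition}\label{def:presentation}
A \emph{toric presentation} of a smooth variety $W$ consists of a smooth quasi-projective toric variety $P$, line bundles $L_1,\dots,L_c$ on $P$, and a section $s=(s_j)$ of $\bigoplus L_j$, such that:
\begin{enumerate}
\item $W$ is an open subscheme of the zero scheme of $s$, and has codimension $c$ in $P$;
\item each $L_j$ is generated by global sections at every point of $W$.
\end{enumerate}
\end{definition}

Nothing is assumed about the zero scheme away from $W$, not even its dimension.

\begin{lemma}\label{lem:completion}
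If $W$ has a toric presentation, then it has one in which $P$ is projective and the $L_j$ are globally generated.
\end{lemma}

\begin{proof}
Linearize the $L_j$ for the torus of $P$. Choose finite-dimensional torus-stable spaces of sections $V_j$, containing $s_j$ and generating $L_j$ along $W$. Their base loci are closed, torus-stable and disjoint from $W$, so we may remove them from $P$. We then have equivariant morphisms $P\to\PP(V_j)$.

Take a projective toric completion of $P$, form the closure of the graph of these morphisms, normalize, and take a projective toric resolution which is an isomorphism over $P$. On the resulting variety, $L_j$ and $s_j$ extend as pullbacks of $\cO(1)$ and of a linear form.
\end{proof}

The following is the main step in the paper.

\begin{theorem}\label{thm:key}
If $W$ has a toric presentation, then $H^i_{\HK}(W)$ has a submodule which is semipure of weight $i$, and whose de Rham realization contains $H^i_!(W)$.
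\end{theorem}

\begin{proof}
Take a presentation as in Lemma \ref{lem:completion}, and let $n=\dim W$. By Bertini's theorem there is a section $s'$ of $\bigoplus L_j$ transverse to the zero section. Consider the family
$$\mathcal{X}=\{s+ts'=0\}\subset P\times\A^1.$$
Since $P$ is projective, transversality is an open condition on sections. So for all but finitely many $b\in K$, the fiber $X_b$ is smooth of pure dimension $n$. By the Jacobian criterion, $t\colon\mathcal{X}\to\A^1$ is smooth of relative dimension $n$ along $W\subseteq X_0$. Choose an open subset $\cW\subseteq\mathcal{X}$ on which this holds, with $\cW_0=W$.

Fix an atlas on $\cW$. It induces atlases on $W$, on $W\times W$ and on $\cW^{(2)}=\cW\times_{\A^1}\cW$, such that $\cW(R)_0=W(R)$ and $\cW^{(2)}(R)=\cW(R)\times_{\A^1}\cW(R)$. We now choose, in this order:
\begin{itemize}
\item $R_0$ such that Lemma \ref{lem:retraction}(i) holds for $W$ and for $W\times W$, in all degrees;
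\item $R$ such that the map $\rho$ of Lemma \ref{lem:retraction}(ii) exists for $W$, in all degrees;
\item $\epsilon$ such that Lemma \ref{lem:tube} holds for $U=\cW(R)_{\le\epsilon}$ and for $U^{(2)}=\cW^{(2)}(R)_{\le\epsilon}$;
\item $b\in K$ with $|b|\le\epsilon$, such that $X_b$ is smooth of pure dimension $n$.
\end{itemize}
Note that $U_b$ is open in $X_b^\dagger$. In both cohomology theories we can form the composition
$$\alpha\colon H^i(X_b)\longrightarrow H^i(U_b)\xleftarrow{\ \sim\ }H^i(U)\xrightarrow{\ \sim\ }H^i(W(R))\xrightarrow{\ \rho\ }H^i(W),$$
and the two versions correspond under de Rham realization. The image of $\alpha$ in $H^i_{\HK}(W)$ is semipure of weight $i$, by Corollary \ref{cor:BKV} and Lemma \ref{lem:linear}(i).

It remains to show that the image of $\alpha$ in $H^i_{\dR}(W)$ contains $H^i_!(W)$. Write $[\Delta_{X_b}]=\sum_k x_k\boxtimes y_k$. By \S\ref{scn:interior}, it suffices to prove that
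\begin{equation}\label{eqn:diagonal}
[\Delta_W]=\sum_k\alpha(x_k)\boxtimes\alpha(y_k).
\end{equation}
Let $\tilde x_k,\tilde y_k\in H^\bullet_{\dR}(U)$ be the classes that agree with $x_k,y_k$ on $U_b$. Let $\delta\in H^{2n}_{\dR}(\cW^{(2)})$ be the class of the relative diagonal. This cycle is transverse to the fibers of $t$, so $\delta$ restricts on each fiber to the class of its diagonal. Consequently the class
$$\delta|_{U^{(2)}}-\sum_k {\rm pr}_1^*\tilde x_k\cup{\rm pr}_2^*\tilde y_k\ \in\ H^{2n}_{\dR}(U^{(2)})$$
vanishes on the fiber over $b$. By the choice of $\epsilon$, it is zero.

Now restrict it to $W(R_0)\times W(R_0)$, which lies in the fiber over $0$. On $W(R_0)$ the classes $\tilde x_k$ and $\tilde y_k$ agree with $\alpha(x_k)$ and $\alpha(y_k)$, by the definition of $\rho$. So the two sides of (\ref{eqn:diagonal}) agree on $W(R_0)\times W(R_0)$. By the choice of $R_0$, they are equal.
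\end{proof}

\subsection{Bundles with fiber $G/T$}\label{scn:flag}
Let $G$ be a connected reductive group, with maximal torus $T$, Borel subgroup $B\supseteq T$, and Weyl group $\mathfrak{S}$. Set $a=\dim G/B$.

\begin{proposition}\label{prop:flag}
Let $\widehat S\to S$ be a $G$-torsor over a smooth variety, and assume that $W=\widehat S/T$ has a toric presentation. Then $H^i_{\HK}(S)\langle a\rangle$ has a submodule which is semipure of weight $i+2a$, and whose de Rham realization contains $H^i_!(S)$.
\end{proposition}

\begin{proof}
We begin with the topology of the projection $\pi\colon W\to S$ over $\C$. Let $G_c$ be a maximal compact subgroup such that $T_c=T\cap G_c$ is a maximal torus. A reduction of the structure group to $G_c$ gives a closed submanifold $\iota\colon M\to W$, which is a $G_c/T_c$-bundle over $S$ and a fiberwise deformation retract of $W$. Define
$$\tau\colon H^{i+2a}(W)\longrightarrow H^i(S)$$
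by restricting to $M$ and integrating along the fibers. This map has three properties.

(a) \emph{It factors through the projector $e_{\rm sgn}$ onto the sign part for the action of $\mathfrak{S}$ on $W$, and is an isomorphism on that part.} Indeed, $H^\bullet(G/T)$ is the regular representation of $\mathfrak{S}$, and its sign part is the top degree $H^{2a}(G/T)$. Since $G$ is connected, the sign part of $R\pi_*\C$ is $\C[-2a]$, and $\tau$ is the edge map of the Leray spectral sequence.

(b) \emph{We have $\tau(H^{i+2a}_!(W))\supseteq H^i_!(S)$.} The submanifold $G_c/T_c\subset G/T$ is totally real of half the dimension. Hence the normal bundle of $\iota$ is isomorphic to the relative tangent bundle of $M\to S$, and we orient it accordingly. If $x\in H^i_c(S)$, then $\iota_*(\pi\iota)^*x$ has compact support, since $M\to S$ is proper. Its restriction to $M$ is $(\pi\iota)^*x$ times the Euler class of the normal bundle. So its image under $\tau$ is $\chi(G_c/T_c)\,x=|\mathfrak{S}|\,x$.

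(c) \emph{There is a morphism $\psi\colon W\to\PP^m$ such that $\tau(\pi^*x\cup\psi^*h^a)=\lambda x$ for all $x$, with $\lambda\neq0$.} Compose $W\to\widehat S/B$ with an immersion into projective space. Since $M\to\widehat S/B$ is a diffeomorphism over $S$, the constant $\lambda$ is, up to normalization, the degree of a fiber $G/B\subset\PP^m$.

Now consider the morphism of modules
$$\beta\colon H^i_{\HK}(S)\langle a\rangle\subseteq H^{i+2a}_{\HK}(S\times\PP^m)\xrightarrow{(\pi,\psi)^*}H^{i+2a}_{\HK}(W)\xrightarrow{e_{\rm sgn}}e_{\rm sgn}H^{i+2a}_{\HK}(W).$$
By (a) and (c) it is an isomorphism, and the de Rham realization of
$$\beta^{-1}e_{\rm sgn}\colon H^{i+2a}_{\HK}(W)\longrightarrow H^i_{\HK}(S)\langle a\rangle$$
is defined over $K$ and becomes $\lambda^{-1}\tau$ over $\C$. Take the image under this map of the submodule given by Theorem \ref{thm:key}. It is semipure of weight $i+2a$, and its realization contains $H^i_!(S)$ by (b).
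\end{proof}

\subsection{Zero loci in linear quotients}\label{scn:GIT}

\begin{proposition}\label{prop:GIT}
Let $X\subseteq Y=V^s/G$ be as in Theorem \ref{thm:quotients}, with preimage $\widehat X\subseteq V^s$. Then $\widehat X/T$ has a toric presentation.
\end{proposition}

\begin{proof}
Choose coordinates on $V$ in which $T$ acts diagonally, and let $\mathbf{T}$ be the full diagonal torus. Consider the $\mathbf{T}$-stable open set $\Omega=\mathbf{T}\cdot V^s$. A point which is stable for $G$ is stable for $T$, with respect to the restricted character. Since $\mathbf{T}$ commutes with $T$, it preserves both $T$-stability and $T$-stabilizers. So all points of $\Omega$ are $T$-stable with trivial stabilizer, and $P=\Omega/T$ is a smooth quasi-projective toric variety. It contains $V^s/T$ as an open subset.

Let $\cE$ be associated to the representation $E$. Decomposing $E$ into characters of $T$ gives line bundles $L_1,\dots,L_c$ on $P$, whose sum restricts on $V^s/T$ to the pullback of $\cE$. A section of $\cE$ is an equivariant map $V^s\to E$. It extends to $V$, by the assumption on codimension, and so defines a section of $\bigoplus L_j$ on $P$. As $\cE$ is globally generated, it follows that the $L_j$ are generated by global sections along $V^s/T$.

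Finally, $V^s/T\to Y$ is smooth. Hence $\widehat X/T$ is smooth of codimension $c$, and open in the zero scheme of the extension of the given section.
\end{proof}

\subsection{Affine varieties}\label{scn:affine}

\begin{proposition}\label{prop:affine}
A smooth affine variety $W$ whose tangent bundle is a direct sum of line bundles has a toric presentation.
\end{proposition}

\begin{proof}
Write $T_W=M_1\oplus\dots\oplus M_n$, and set $M_0=(M_1\otimes\dots\otimes M_n)^{-1}$. These line bundles are globally generated, so for some $r\ge 1$ there are morphisms $W\to\PP^r$ pulling $\cO(1)$ back to $M_j$, for $0\le j\le n$. Together with a closed embedding $W\subset\A^m$, where $m>n$, they give a closed embedding
$$W\subset P=\A^m\times(\PP^r)^{n+1}.$$
Denote by $\cO_j(1)$ the pullback of $\cO(1)$ from the $j$-th projective factor, and consider the bundle
$$E=\cO^{\oplus(m-n-1)}\oplus\cO_0(1)^{\oplus(r+1)}\oplus\bigoplus_{j=1}^n\cO_j(1)^{\oplus r}.$$
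By the Euler sequence, in $K_0(W)$ we have
$$[N_{W/P}]=m+\sum_{j=0}^n\big((r+1)[M_j]-1\big)-\sum_{j=1}^n[M_j]=[E|_W].$$
As $W$ is affine, the two bundles are stably isomorphic. Composing with a linear embedding $\A^m\subset\A^{m+k}$ adds $\cO^{\oplus k}$ to both, so we may assume that $N_{W/P}\simeq E|_W$.

The line bundle $A=\bigotimes_{j=0}^n\cO_j(1)$ is ample on $P$, and trivial on $W$ by the choice of $M_0$. Let $I$ be the ideal of $W$. Since $P$ is projective over an affine scheme, Serre vanishing shows that for $k\gg0$ the map
$$H^0(P,I\otimes E\otimes A^k)\longrightarrow H^0(W,I/I^2\otimes E\otimes A^k)=\Hom\big(N_{W/P},(E\otimes A^k)|_W\big)$$
is surjective. Lift an isomorphism on the right to a section $s$. Its components generate $I/I^2$, so by Nakayama's lemma they generate $I$ in a neighborhood of $W$. Thus $W$ is open in the zero scheme of $s$. Since $E\otimes A^k$ is a sum of globally generated line bundles, of rank equal to the codimension of $W$, this is a toric presentation.
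\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
For $X$ as in Theorem \ref{thm:quotients}, combine Propositions \ref{prop:flag} and \ref{prop:GIT}.

Let $S$ be smooth and affine of dimension $d$. Take $G=\GL_d$, and let $\widehat S$ be the frame bundle of $T_S$. Then $W=\widehat S/T$ is smooth and affine. The pullback of $T_S$ and the relative tangent bundle $T_{W/S}$ are associated to representations of $T$, so they are sums of line bundles. As $W$ is affine, $T_W$ is their direct sum. Now apply Propositions \ref{prop:affine} and \ref{prop:flag}.
\end{proof}

\section{General results on the weight-monodromy conjecture}

\subsection{The case of zero loci}

\begin{proof}[Proof of Theorem \ref{thm:quotients}]
Since $X$ is projective, $H^i_!(X)=H^i_{\dR}(X)$. So the submodule in Theorem \ref{thm:interior} is all of $H^i_{\HK}(X)\langle a\rangle\simeq H^i_{\HK}(X)(-a)$. Hence $H^i_{\HK}(X)$ is semipure of weight $i$, and it is pure by Lemma \ref{lem:linear}.
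\end{proof}

\subsection{The case of ramified covers}

\begin{proof}[Proof of Theorem \ref{thm:covers}]
(i) Let $j\colon Y^\circ\to Y$ be the inclusion of the complement of $D$, and let $S=f^{-1}(Y^\circ)$, a smooth affine variety. Over $\C$, the trace map gives a decomposition $f_*\Q_X=\Q_Y\oplus F$. The stalk of $F$ at $y$ has dimension $|f^{-1}(y)|-1$, so $F=j_!j^*F$.

Because $X$ and $Y$ are smooth, Verdier duality exchanges the unit and the trace, and so $F[\dim Y]$ is self-dual. Therefore we also have $F=Rj_*j^*F$, and both maps
$$H^i_c(Y^\circ,F)\longrightarrow H^i(Y,F)\longrightarrow H^i(Y^\circ,F)$$
are isomorphisms. Let $a$ be given by Theorem \ref{thm:interior} for $S$. The second isomorphism shows that restriction induces an isomorphism of modules
$$M:=\big(H^i_{\HK}(X)/f^*H^i_{\HK}(Y)\big)(-a)\xrightarrow{\ \sim\ }H^i_{\HK}(S)\langle a\rangle/f^*H^i_{\HK}(Y^\circ)\langle a\rangle.$$
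Thus $M$ is a quotient of $H^i_{\HK}(S)\langle a\rangle$. The first isomorphism shows that $H^i_!(S)$ spans the de Rham realization of this quotient. So the semipure submodule of Theorem \ref{thm:interior} surjects onto $M$. By Lemma \ref{lem:linear}, $M$ is pure of weight $i+2a$, as required. The last assertion in (i) follows because $f^*$ is split injective.

(ii) Let $Z=X\smallsetminus S$, and let $\kappa\colon Z\to Z/\Gamma$ be the quotient map. The stalks of $e\cdot\kappa_*\Q$ are the spaces $e\cdot\Q[\Gamma/\Gamma_x]=0$. Hence $eH^\bullet(Z)=0$, and $eH^\bullet_c(S)\to eH^\bullet(X)$ is an isomorphism. Since $e$ is fixed by $\gamma\mapsto\gamma^{-1}$, Poincar\'e duality shows that $eH^\bullet(X)\to eH^\bullet(S)$ is an isomorphism as well. So $eH^i_{\HK}(X)(-a)$ is a quotient of $H^i_{\HK}(S)\langle a\rangle$ whose realization is spanned by $H^i_!(S)$, and we conclude as in (i).
\end{proof}

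\begin{remark}[{\bf The general case}]\label{rmk:obstacle}
Let $X$ be any smooth projective variety of dimension $d$, and let $S$ be the complement of a smooth hyperplane section. Then $H^d_!(S)$ is the primitive cohomology of $X$. By Theorem \ref{thm:interior}, a twist of it is a \emph{submodule} of a semipure module. However, semipurity does not pass to submodules. The hypotheses of Theorems \ref{thm:quotients} and \ref{thm:covers} ensure that the relevant part of the interior cohomology is also a \emph{quotient} of the cohomology of $S$. We do not know how to arrange this in general, even for the vanishing cohomology of an ample divisor in an arbitrary variety.
\end{remark}

\section{Small dimension, and further results and examples}

\subsection{Varieties of dimension at most four}\label{scn:small}
If $X\to X'$ is a surjective morphism of smooth projective varieties, the cohomology of $X'$ is a direct summand of that of $X$. So the conjecture passes from $X$ to $X'$. In small dimension a rational map is enough.

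\begin{corollary}
Let $X\dashrightarrow X'$ be a dominant rational map of smooth projective varieties, with $\dim X\le4$. Assume that $X$ is as in Theorem \ref{thm:quotients}, or is a cover as in Theorem \ref{thm:covers}(i) of a variety satisfying the conjecture. Then the conjecture holds for $X'$.
\end{corollary}

\begin{proof}
Resolve the map by blowing up smooth centers, which have dimension at most two. The conjecture holds for these centers by \cite{Mo}, together with \cite{dJ} to reduce to semistable reduction. By the blow-up formula it then holds for the resolution, which surjects onto $X'$.
\end{proof}

\subsection{Flag varieties and degeneracy loci}\label{scn:examples}
For $0<k_1<\dots<k_m<k_{m+1}=n$, the flag variety ${\rm Fl}(k_1,\dots,k_m;n)$ is the quotient of
$$V=\bigoplus_{j=1}^m\Hom(K^{k_j},K^{k_{j+1}})\qquad\text{by}\qquad G=\prod_{j=1}^m\GL_{k_j}.$$
For a suitable character, the stable points are the tuples of injective maps; see \cite{Cr}. They form an open set with complement of codimension at least two, on which $G$ acts freely. Thus flag varieties of type $A$, and their products, are free linear quotients. All line bundles on them are tautological, and so are the Schur functors of the universal subbundles $\cS_j$ and of their duals.

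\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) On a product of flag varieties, a line bundle with a nonzero section is globally generated. So in type $A$ the statement is a special case of Theorem \ref{thm:quotients}. A flag variety of type $C$ is the zero scheme of a transverse section of $\bigwedge^2\cS_m^\vee$ on a flag variety of type $A$. Each effective line bundle on it is the restriction of some $\bigotimes(\det\cS_j^\vee)^{d_j}$ with $d_j\ge0$. All of its sections extend, since they form an irreducible representation of the symplectic group. Hence Theorem \ref{thm:quotients} applies again, also to products.

(ii) The Fano scheme is the zero scheme of a section of $\bigoplus_j\Sym^{d_j}\cS^\vee$ on a Grassmannian, where the $d_j$ are the degrees of the equations.

(iii) This is Theorem \ref{thm:covers}(i), with $D$ the branch divisor. For the examples, note that a tensor product of pure modules is pure.
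\end{proof}

\begin{example}[{\bf Determinantal varieties}]
Let $\cE$ be a globally generated tautological bundle on a projective free linear quotient $Y$, and let $\phi\colon\cO^m\to\cE$ be a morphism. The standard resolution of the locus where $\phi$ has rank at most $r$ is the zero scheme of a section of $\cE\boxtimes\cS^\vee$ on $Y\times\Gr(m-r,m)$. It satisfies the conjecture whenever it is smooth of the expected dimension.
\end{example}

\begin{example}[{\bf The Pfaffian and Grassmannian threefolds}]
Smooth linear sections of codimension seven of $\Gr(2,7)$ are Calabi--Yau threefolds, covered by Theorem \ref{thm:examples}(i). Their Pfaffian partners are obtained from a $\PP^6$ of alternating forms on $K^7$, which misses the forms of rank two and meets those of rank four transversally, in a threefold $X'$. Consider
$$X=\{(\omega,U)\in\PP^6\times\Gr(5,7)\ :\ \omega|_U=0\},$$
the zero scheme of a section of the rank ten bundle $\cO(1)\boxtimes\bigwedge^2\cS^\vee$. It is a smooth bundle over $X'$, whose fiber is the three-dimensional Lagrangian Grassmannian of $K^7/\ker\omega$. So $X$ is smooth of the expected dimension six. The conjecture therefore holds for $X$, and hence for $X'$.
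\end{example}

\subsection{Local Galois cohomology}\label{scn:galois}
We end with the standard consequences of purity for $p$-adic Galois representations.

\begin{corollary}
Let $X$ be as in Theorem \ref{thm:examples} or Theorem \ref{thm:quotients}, and set $V=H^i_{\et}(X_{\Kbar},\Q_p(r))$.

\noindent (i) $V$ is potentially crystalline if and only if all Frobenius weights on $H^i_{\HK}(X)$ equal $i$.

\noindent (ii) $H^0(K,V)=0$ for $i\le2r-1$, and $H^2(K,V)=0$ for $i\ge2r-1$.

\noindent (iii) If $i=2r-1$, then $H^1_e(K,V)=H^1_f(K,V)=H^1_g(K,V)$.
\end{corollary}

\begin{proof}
On a pure module of weight $i$, we have $N=0$ exactly when $i$ is the only weight. This gives (i).

On a pure module of negative weight, $N$ is injective on the part of weight zero. So if $D_{\rm pst}(V')$ is pure of negative weight, then $D_{\rm cris}(V')^{\varphi=1}=0$, and in particular $H^0(K,V')=0$. This applies to $V'=V$ when $i\le2r-1$, and to $V'=V^\vee(1)$ when $i\ge2r-1$. Part (ii) follows by local duality. Part (iii) follows since, by \cite[\S3]{BK}, the quotients $H^1_f/H^1_e$ and $H^1_g/H^1_f$ have the dimensions of $D_{\rm cris}(V)^{\varphi=1}$ and $D_{\rm cris}(V^\vee(1))^{\varphi=1}$, respectively.
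\end{proof}

\end{document}
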